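\documentclass[reqno, a4paper]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\defn}{\textbf}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Huq}{\mathrm{H}}
\newcommand{\Smith}{\mathrm{S}}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\mat}[4]{\begin{pmatrix}#1 & #2\\ #3 & #4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\bm}{\boldsymbol{m}}
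\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bk}{\boldsymbol{k}}

\begin{document}

\title[The relative commutator and the Huq commutator]{A Direct Comparison of the Relative Commutator with the Huq Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Starting from the Split Short Five Lemma, we give a short proof of a theorem of Everaert and Van der Linden: in a semi-abelian category, the commutator of two normal subobjects relative to the abelian objects equals their Huq commutator, computed in their join. The argument consists in solving five equations, each in one unknown. It uses no commutators of equivalence relations, no characterisation of double central extensions and no higher extensions.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof for the dotted side of the triangle
\[
\xymatrix@!0@C=7em@R=4em{& [R_{M},R_{N}]^{\Smith} \ar@{-}[dl] \ar@{-}[dr]\\
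[M,N]_{\Ab\A} \ar@{.}[rr] && [M,N]^{\Huq}}
\]
Here $M$ and $N$ are normal subobjects in a semi-abelian category $\A$, and everything is computed in $M\join N$. On the left stands the commutator which Everaert and Van der Linden~\cite{RCT} attach to a Birkhoff subcategory, taken for the subcategory $\Ab\A$ of abelian objects. On the right stands Huq's commutator~\cite{Huq}, and at the top the Smith/Pedicchio commutator of the associated equivalence relations. The main theorem of~\cite{RCT}, its Theorem~4.7, states that the two bottom corners are equal.

\subsection{The route through the top}
The proof in~\cite{RCT} follows the two solid sides. The left one rests on the description of double central extensions by Smith/Pedicchio commutators~\cite{RVdL,Note}, on the distributivity of those commutators over joins, and on a universal property of the relative commutator which is obtained from three-fold extensions. The right one, credited there to Gran and Everaert, uses stability of centralising relations under direct images and the comparison of the two notions of centrality in~\cite{GVdL}.

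Hartl and Van der Linden~\cite{HVdL} measure the difference between the two ends of the right side by a ternary commutator. This gives another approach to that side, but their description of double central extensions again starts from~\cite{RVdL}. We know of no earlier proof which avoids the top corner.

\subsection{The direct route}
Put $K=M\meet N$. By definition, $[M,N]_{\Ab\A}$ consists of those $k\in K$ for which $\smat{0}{0}{0}{k}$ vanishes in the abelianisation of a certain object $D$ of $2\times 2$ matrices. It contains $[M,N]^{\Huq}$ for formal reasons. For the converse we may assume that $M$ and $N$ commute in Huq's sense, so that there is a morphism $+\colon M\times N\to M\join N$. We show that
\[
(m,m',n,n',k)\mapsto \mat{m+n}{m+n'}{m'+n}{(m'+k)+n'}
\]
is a regular epimorphism onto $D$, and that $k$ is a function of the matrix. The resulting morphism from $D$ to the abelian object $K$ sends $\smat{0}{0}{0}{k}$ to $k$, and this ends the proof.

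\subsection{Where the ideas come from}
For $\Omega$-groups, matrices of this shape occur in the proof of~\cite[Theorem~3.1]{GTC}, where they are formed with the group multiplication. The use of $M\times N$ as a cover of $M\join N$ is taken from the proof of~\cite[Proposition~4.6]{RCT}. That $K$ splits off from $D$ when the associated double extension is central is part of a theorem of Rodelo and Van der Linden~\cite{HCEC}. What we add is that Huq commutativity alone makes the displayed formula a morphism in any semi-abelian category, and that this morphism is a pullback of $N\to (M\join N)/M$. None of the results just mentioned is used in the proof.

\subsection{Structure of the text}
Section~\ref{Section-Preliminaries} lists the textbook facts we need, and Section~\ref{Section-Definition} recalls the relative commutator. The theorem is proved in Section~\ref{Section-Huq}. Section~\ref{Section-Remarks}, on which that proof does not depend, recovers the two other comparisons announced in~\cite{RCT}, with central extensions and with $\Omega$-groups.

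\tableofcontents

\section{Preliminaries}\label{Section-Preliminaries}

\subsection{Semi-abelian categories}
Throughout, $\A$ is \defn{semi-abelian}~\cite{JMT}: pointed, Barr exact and protomodular, with binary sums. We use the following standard properties; see~\cite{BB}.
\begin{enumerate}
\item[(A)] The Split Short Five Lemma: a morphism between two split epimorphisms over the same object is invertible if its restriction to their kernels is.
\item[(B)] A regular epimorphism is the cokernel of its kernel. Regular epimorphisms are stable under composition, pullbacks and finite products, and if $gf$ is one then so is $g$.
\item[(C)] Direct images along regular epimorphisms preserve normality of subobjects.
\item[(D)] The injections $\langle 1,0\rangle\colon Y\to Y\times Z$ and $\langle 0,1\rangle\colon Z\to Y\times Z$ are jointly epimorphic.
\item[(E)] An object $Y$ is abelian if and only if there is a morphism $Y\times Y\to Y$ which restricts to $1_{Y}$ along both injections. The abelian objects form a Birkhoff subcategory $\Ab\A$: it is full, reflective, and closed under subobjects and regular quotients.
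\end{enumerate}

\begin{notation}
An \defn{element} of $Y$ is a morphism $T\to Y$; the elements in any one formula have the same, arbitrary, domain $T$. By the Yoneda Lemma, a square is a pullback exactly when it is one on elements. For a normal subobject $M$ of~$A$ we write $q_{M}\colon A\to A/M$ for the quotient, $R_{M}$ for its kernel pair, and $a\equiv_{M}b$ for $q_{M}a=q_{M}b$. Thus $a\in M$ if and only if $a\equiv_{M}0$.
\end{notation}

The next lemma is a form of Noether's isomorphism theorem.

\begin{lemma}\label{Lemma-Join}
Let $M$ and $N$ be normal subobjects of $X$, and $A=M\join N$ the smallest normal subobject containing both. Then $M$ and $N$ are normal in $A$, and the composite $N\to A\to A/M$ is a regular epimorphism.
\end{lemma}
\begin{proof}
The restriction of $q\colon X\to X/M$ to $A$ has kernel $M$. So $M$, and likewise~$N$, is normal in $A$, and $qA\cong A/M$. By (C), $q^{-1}(qN)$ is normal in $X$. It contains $M$ and~$N$, hence $A$, so that $qN=qA$.
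\end{proof}

\subsection{The Huq commutator}
Morphisms $f\colon Y\to A$ and $g\colon Z\to A$ \defn{Huq-commute} when they have a \defn{cooperator}: a morphism $\varphi\colon Y\times Z\to A$ with $\varphi\langle 1,0\rangle=f$ and $\varphi\langle 0,1\rangle=g$. This is the case if $f$ or $g$ is zero, and also if $A$ is abelian.

The \defn{Huq commutator} $[f,g]^{\Huq}$ is the kernel of the regular epimorphism from $A$ to the colimit of the diagram formed by $f$, $g$ and the two injections into $Y\times Z$~\cite{Huq,Bourn}. The universal property of this colimit says that, for any $h\colon A\to A'$,
\begin{equation}\label{Universal}
\text{$h$ vanishes on $[f,g]^{\Huq}$}\quad\Longleftrightarrow\quad\text{$hf$ and $hg$ Huq-commute.}
\end{equation}
For subobjects $M$ and $N$ of $A$ one takes their inclusions and writes $[M,N]^{\Huq}$.

\section{The relative commutator}\label{Section-Definition}

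Let $\B$ be a Birkhoff subcategory of $\A$, and write $[Y]_{\B}$ for the kernel of the reflection of $Y$ into $\B$. Any $h\colon Y\to Y'$ restricts to $[h]_{\B}\colon [Y]_{\B}\to [Y']_{\B}$. In particular, $h$ vanishes on $[Y]_{\B}$ when $Y'$ lies in $\B$.

\begin{notation}\label{Notation-D}
Given normal subobjects $M$ and $N$ of $A$, put $K=M\meet N$ and let $D=R_{M}\square R_{N}$ be the subobject of $A^{4}$ whose elements are the matrices
\[
\mat{x}{y}{z}{t}\qquad\text{with}\qquad x\equiv_{M}z,\quad y\equiv_{M}t,\quad x\equiv_{N}y,\quad z\equiv_{N}t.
\]
The morphisms $p_{0}\colon D\to R_{M}$, $r_{0}\colon D\to R_{N}$ and $\tau\colon D\to A$ select the first column, the first row and the entry $t$, respectively. Finally, $\iota\colon K\to D$ sends $k$ to $\smat{0}{0}{0}{k}$.
\end{notation}

\begin{definition}\cite[Definition~3.4]{RCT}
Let $M$ and $N$ be normal subobjects of an object $X$, and form $D$ over $A=M\join N$. The \defn{relative commutator} $[M,N]_{\B}$ is
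\[
C=\Ker [p_{0}]_{\B}\meet \Ker [r_{0}]_{\B}\leq [D]_{\B}\leq D,
\]
regarded as a subobject of $A$ by means of $\tau$.
\end{definition}

We only need to spell this out.

\begin{lemma}\label{Lemma-Corner}
We have $C=[D]_{\B}\meet\Ker p_{0}\meet \Ker r_{0}$. The subobject $[M,N]_{\B}=\tau C$ is normal in $A$, and its elements are the $k\in K$ such that $\iota(k)\in [D]_{\B}$.
\end{lemma}
\begin{proof}
The formula for $C$ holds because $[p_{0}]_{\B}$ and $[r_{0}]_{\B}$ are restrictions of $p_{0}$ and~$r_{0}$. The elements of $\Ker p_{0}\meet \Ker r_{0}$ are the matrices with $x=y=z=0$, that is, the $\iota(k)$ with $k\in K$; and $\tau\iota(k)=k$. Since $C$ is normal in $D$ and $\tau$ is split by the diagonal, $\tau C$ is normal by (C).
\end{proof}

\section{The case of abelian objects}\label{Section-Huq}

We now take $\B=\Ab\A$. Proposition~\ref{Proposition-Formal} gives the formal inclusion. The other one comes from Proposition~\ref{Proposition-Retraction}, which is a repeated application of Lemma~\ref{Lemma-Solve}.

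\begin{proposition}\label{Proposition-Formal}
In $A=M\join N$ we have $[M,N]^{\Huq}\leq [M,N]_{\Ab\A}$.
\end{proposition}
\begin{proof}
Define $u\colon M\to D$ and $v\colon N\to D$ by
\[
u(m)=\mat{0}{0}{m}{m},\qquad v(n)=\mat{0}{n}{0}{n}.
\]
They Huq-commute after composition with $r_{0}$, since $r_{0}u=0$; with $p_{0}$, since $p_{0}v=0$; and with the reflection of $D$, whose codomain is abelian. So $[u,v]^{\Huq}\leq C$ by~\eqref{Universal}. Let $h$ be the quotient of $A$ by $\tau C$. Then $h\tau$ vanishes on $[u,v]^{\Huq}$, so $h\tau u$ and $h\tau v$ Huq-commute. As $\tau u$ and $\tau v$ are the inclusions of $M$ and $N$, this means that $h$ vanishes on $[M,N]^{\Huq}$.
\end{proof}

When $M$ and $N$ Huq-commute we write their cooperator as $(m,n)\mapsto m+n$. Thus $m+0=m$ and $0+n=n$; no associativity is needed below.

\begin{lemma}\label{Lemma-Solve}
Let $M$ and $N$ be Huq-commuting normal subobjects of $A$.
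\begin{enumerate}
\item For $m\in M$ and $n\in N$ we have $m+n\equiv_{M}n$ and $m+n\equiv_{N}m$.
\item If $a\in A$, $n\in N$ and $a\equiv_{M}n$, then $a=m+n$ for a unique $m\in M$.
\item If $a\in A$, $m\in M$ and $a\equiv_{N}m$, then $a=m+n$ for a unique $n\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The congruences in (1) hold when $m=0$ and when $n=0$, hence always, by~(D). So there is a morphism
\[
M\times N\to A\times_{A/M}N\colon (m,n)\mapsto (m+n,n).
\]
It commutes with the projections onto $N$ and with their sections $n\mapsto (0,n)$ and $n\mapsto (n,n)$, and it induces the identity of $M$ on the kernels. By (A) it is invertible, which is (2). Statement (3) is symmetric.
\end{proof}

\begin{proposition}\label{Proposition-Retraction}
Let $M$ and $N$ be Huq-commuting normal subobjects of $A$ such that $N\to A/M$ is a regular epimorphism. Then $K$ is abelian, and there is a morphism $\delta\colon D\to K$ with $\delta\iota=1_{K}$.
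\end{proposition}
\begin{proof}
By Lemma~\ref{Lemma-Solve}(1), the cooperator restricts to $M\times K\to M$ and to $K\times K\to K$. The second restriction shows that $K$ is abelian, by (E). The first allows us to define, on $P=M\times M\times N\times N\times K$,
\[
\Phi(m,m',n,n',k)=\mat{m+n}{m+n'}{m'+n}{(m'+k)+n'}.
\]
Modulo $M$ both rows are $(n,n')$, and modulo $N$ both columns are $(m,m')$. Hence $\Phi$ is a morphism $P\to D$, and the square
\[
\xymatrix@!0@R=3.5em@C=6em{P \ar[r]^-{\Phi} \ar[d]_-{n} & D \ar[d]^-{q_{M}x}\\
N \ar[r] & A/M}
\]
commutes. It is a pullback. Indeed, let $\smat{x}{y}{z}{t}\in D$ and $n\in N$ be such that $x\equiv_{M}n$. By Lemma~\ref{Lemma-Solve}, each of the following equations in turn has exactly one solution:
\begin{alignat*}{3}
x&=m+n &\qquad& \text{for $m\in M$,} &\qquad& \text{since $x\equiv_{M}n$;}\\
z&=m'+n && \text{for $m'\in M$,} && \text{since $z\equiv_{M}x\equiv_{M}n$;}\\
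y&=m+n' && \text{for $n'\in N$,} && \text{since $y\equiv_{N}x\equiv_{N}m$;}\\
t&=m''+n' && \text{for $m''\in M$,} && \text{since $t\equiv_{M}y\equiv_{M}n'$;}\\
m''&=m'+k && \text{for $k\in N$,} && \text{since $m''\equiv_{N}t\equiv_{N}z\equiv_{N}m'$.}
\end{alignat*}
Moreover $k\equiv_{M}m''\equiv_{M}0$, so $k\in K$. Thus exactly one element of $P$ with the given~$n$ is sent to the given matrix.

By (B), $\Phi$ is a regular epimorphism. If $\Phi(m,m',n,n',k)=0$ then $m+n=0$, so that also $\Phi(m,m,n,n,0)=0$, and uniqueness gives $k=0$. Hence the projection $P\to K$ vanishes on $\Ker\Phi$ and factors as $\delta\Phi$. Since $\iota(k)=\Phi(0,0,0,0,k)$, we get $\delta\iota=1_{K}$.
\end{proof}

\begin{theorem}\label{Theorem-Main}
Let $M$ and $N$ be normal subobjects of an object $X$ of a semi-abelian category $\A$. Then
\[
[M,N]_{\Ab\A}=[M,N]^{\Huq}
\]
as subobjects of $A=M\join N$, the Huq commutator being computed in $A$.
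\end{theorem}
\begin{proof}
Let $q\colon A\to \bar A$ be the quotient by $[M,N]^{\Huq}$. In view of Proposition~\ref{Proposition-Formal}, it remains to show that $q$ vanishes on $[M,N]_{\Ab\A}$.

Let $e\colon M\to\bar M$ and $f\colon N\to \bar N$ be the regular epimorphisms onto the direct images along $q$, which are normal in $\bar A$ by (C). By~\eqref{Universal}, the composites $M\to \bar A$ and $N\to\bar A$ have a cooperator. It vanishes on both factors of $\Ker(e\times f)=\Ker e\times\Ker f$, so by (D) and (B) it descends to a cooperator $\bar M\times\bar N\to\bar A$ of the inclusions. Furthermore, $\bar N\to \bar A/\bar M$ is a regular epimorphism, because its composite with $f$ is $N\to A/M\to\bar A/\bar M$, which is one by Lemma~\ref{Lemma-Join}.

Proposition~\ref{Proposition-Retraction}, applied to $\bar M$ and $\bar N$ in $\bar A$, now yields $\bar\delta\colon \bar D\to\bar K$ with $\bar K$ abelian. Applying $q$ to each entry of a matrix, and then $\bar\delta$, we obtain a morphism $D\to\bar K$. It vanishes on $[D]_{\Ab\A}$, and it sends $\iota(k)$ to $q(k)$. By Lemma~\ref{Lemma-Corner}, $q$ vanishes on $[M,N]_{\Ab\A}$.
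\end{proof}

\begin{remark}
By~\eqref{Universal}, a morphism with domain $X$ vanishes on the Huq commutator computed in $X$ exactly when it vanishes on the one computed in $A$. So the former is the normal closure of $[M,N]_{\Ab\A}$ in $X$, as stated in~\cite[Remark~4.8]{RCT}.
\end{remark}

\section{Further remarks}\label{Section-Remarks}

Lemma~\ref{Lemma-Corner} also gives Propositions~3.2 and~3.10 of~\cite{RCT} in a few lines each. Here $\B$ is again any Birkhoff subcategory.

\subsection{Central extensions}
A regular epimorphism with domain $A$ and kernel $K$ is $\B$-central if and only if the first projection $[R_{K}]_{\B}\to [A]_{\B}$ is invertible~\cite{JK,BG}. This projection is split, so the condition says that $(0,k)\in [R_{K}]_{\B}$ only for $k=0$.

For $M=K$ and $N=A$, the object $D$ is the product $R_{K}\times R_{K}$ of its two columns. Functoriality of $[-]_{\B}$, applied to the second projection and the second injection, shows that $\iota(k)\in[D]_{\B}$ if and only if $(0,k)\in [R_{K}]_{\B}$. Hence the extension is $\B$-central if and only if $[K,A]_{\B}=0$.

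\subsection{$\Omega$-groups}
The computation below is essentially that of~\cite[Theorem~3.1]{GTC}. Carried out modulo the commutator, it needs no universal property.

Let $\A$ be a variety of $\Omega$-groups, written multiplicatively, and let $W$ be the set of terms which are identically $1$ in $\B$. Then $[Y]_{\B}$ is the set of values in $Y$ of the terms in $W$ (see~\cite[Section~1]{GTC}). Everaert's commutator~\cite{Everaert} is the ideal $J$ of $A=MN$ generated by the elements
\[
w(\bm\bn)w(\bn)^{-1}w(\bm)^{-1}w(\bk),
\]
where $w\in W$ and $\bm$, $\bn$, $\bk$ are sequences in $M$, $N$, $K$. We claim that $J=[M,N]_{\B}$.

With $u$ and $v$ as in Proposition~\ref{Proposition-Formal}, the image of such a generator under $\iota$ is
\[
w(u\bm\cdot v\bn)\,w(v\bn)^{-1}w(u\bm)^{-1}w(\iota\bk)\in [D]_{\B},
\]
so $J\leq [M,N]_{\B}$. Conversely, write the entry $x$ of a matrix in $D$ as $mn$, and put $m'=zn^{-1}\in M$, $n'=m^{-1}y\in N$ and $k=(m')^{-1}t(n')^{-1}\in K$. We see that every element of $[D]_{\B}$ has the form
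\[
\mat{w(\bm\bn)}{w(\bm\bn')}{w(\bm'\bn)}{w(\bm'\bk\bn')}.
\]
Modulo $J$ we have $w(\bk)\equiv 1$ and $w(\bm\bn)\equiv w(\bm)w(\bn)$ for all such sequences, whence
\[
w(\bm'\bk\bn')\equiv w(\bm'\bk)w(\bn')\equiv w(\bm')w(\bn')\equiv w(\bm'\bn)w(\bm\bn)^{-1}w(\bm\bn').
\]
If the first three entries are $1$, the fourth therefore lies in $J$. So $[M,N]_{\B}\leq J$.

\end{document}
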